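\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of the existence of KPP fronts in space-time periodic
flows and of the variational formula for their speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nolen, Rudd and Xin proved that traveling fronts exist for positive
nonlinearities in space-time periodic, incompressible, mean zero flows, and
that in the KPP case the least speed is given by a minimization formula for a
principal eigenvalue. We give a short proof of both results. The degenerate
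front equation is not regularized. We construct one entire solution of the
original equation whose integer translates are ordered, and obtain the profile
as a supremum of these translates. Minimality follows from a test function
computation at the exponential decay rate of the front. The only tools are
the classical theory of the parabolic Cauchy problem, interior estimates, and
the existence of principal eigenfunctions.
\end{abstract}

\section{Introduction}

The speed at which a reaction front crosses a stirred fluid depends on the
flow in a subtle way, and eigenvalue formulas for it have a long history
(\cite{GF}, \cite{Xin}, \cite{BH}, \cite{We} and references therein). For
flows periodic in both space and time, the existence of fronts and the formula
for the minimal KPP speed were established by Nolen, Rudd and Xin \cite{NRX}.
Our purpose is to prove their theorem by an elementary argument.

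The equation is
\begin{equation}\label{rda}
Pu:=u_t-\Delta u-b(x,t)\cdot\nabla u=f(u),\qquad z=(x,t)\in\R^N\times\R .
\end{equation}
Throughout, \emph{periodic} means $\Z^{N+1}$-periodic in $z$, and
$\T=\R^{N+1}/\Z^{N+1}$. The field $b$ is smooth and periodic, with
\begin{equation}\label{flow}
\nabla_x\cdot b=0,\qquad \int_\T b\,dz=0 .
\end{equation}
A \emph{positive nonlinearity} is a Lipschitz function $f$ on $[0,1]$ with
$f(0)=f(1)=0$ and $f>0$ on $(0,1)$. It is \emph{KPP} if, in addition, $f'(0)$
exists and $f(u)\le f'(0)u$, which forces $f'(0)>0$. The further smoothness
and the condition $f'(1)<0$ used in \cite{NRX} will not be needed. We extend
$f$ by zero to $\R$ and write $K$ for its Lipschitz constant.

Fix a unit vector $k\in\R^N$, and for a speed $c$ put $\ell(z)=k\cdot x-ct$.
A front has the form $U(\ell(z),z)$, where the profile $U(s,z)$ is periodic
in $z$ and
\begin{equation}\label{limits}
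U(-\infty,z)=1,\qquad U(+\infty,z)=0\qquad\text{uniformly in }z .
\end{equation}
With $D=k\partial_s+\nabla_x$, the profile equation on the cylinder
$\cC=\R\times\T$ is
\begin{equation}\label{profile}
\cL U+f(U)=0,\qquad \cL=D\cdot D+b\cdot D+c\,\partial_s-\partial_t .
\end{equation}
It is degenerate: $\cL$ differentiates only along the hyperplanes
$s=\ell(z)+\xi$, and on each of them it acts as $-P$.

\begin{definition}\label{def}
Let $U:\cC\to[0,1]$ be measurable and satisfy \eqref{limits}. We call $U$ a
\emph{front with speed $c$} if, for every $\xi\in\R$, the function
\[
u_\xi(z)=U(\ell(z)+\xi,z)
\]
is a classical solution of \eqref{rda}. We call $U$ a \emph{weak front} if it
satisfies \eqref{profile} in the sense of distributions.
\end{definition}

The directional derivatives $DU$, $D\cdot DU$ and $U_t-cU_s$ of a front thus
exist everywhere, are continuous along each hyperplane, and satisfy
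\eqref{profile} at every point. This is the regularity obtained in
\cite[Section 2.3]{NRX}, where the profile itself is only shown to have
locally bounded variation. See also \cite[Section 1.2]{Na1}, where the
definition in \cite{NRX} is identified with the requirement that $u_\xi$ solve
\eqref{rda} for almost every $\xi$. Continuity of $U$ in $s$ is not proved in
\cite{NRX} and is not asserted here.

The map $(\xi,z)\mapsto(\ell(z)+\xi,z)$ preserves measure, so every front is a
weak front by Fubini's theorem. Since $b$ is divergence free, a weak front
satisfies
\begin{equation}\label{weak}
\int_\cC \bigl(U\,\cL^*\Psi+f(U)\,\Psi\bigr)=0,\qquad
\cL^*=D\cdot D-b\cdot D-c\,\partial_s+\partial_t ,
\end{equation}
for all $\Psi\in C_c^\infty(\cC)$. By a cut-off in $s$ and the bound
$0\le f(U)\le KU$, this extends to every smooth $\Psi$ whose derivatives of
order $0$, $1$ and $2$ are integrable against $U$.

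The first main result (Theorem \ref{th:exist}) is that, for a positive
nonlinearity, the speeds of fronts form a half-line $[c^*,\infty)$ with
$c^*>0$. The second (Theorem \ref{th:speed}) is that, for a KPP nonlinearity,
\[
c^*=\min_{\lambda>0}\frac{\mu(\lambda)}{\lambda}
\]
and not even a weak front is slower. Here $\mu(\lambda)$ is the periodic
principal eigenvalue of
\begin{equation}\label{eig}
L^\lambda\Phi=\Delta\Phi+(b-2\lambda k)\cdot\nabla\Phi
+\bigl(\lambda^2-\lambda\, b\cdot k+f'(0)\bigr)\Phi-\Phi_t .
\end{equation}
These statements contain the two main results of \cite{NRX}, namely Theorems
2.1 and 3.1 there. Existence at speeds above $c^*$ is also known in related
settings \cite{We,Na1,FYZ}; our contribution is the proof.

We compare it briefly with earlier ones. In \cite{NRX}, equation
\eqref{profile} is regularized, $f$ is cut off near zero, and the resulting
problem is solved by Fredholm theory and continuation. Both approximations are
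then removed. Minimality is deduced from spreading theorems for the Cauchy
problem, proved with complex eigenvalues. Nadin \cite{Na1} treats much more
general coefficients. His construction also depends on an $L^1$ bound for
$U_s$ (see the discussion in \cite{GN}), and he too deduces minimality from
spreading. A different route is Weinberger's recursion for order preserving
maps \cite{We}, developed further in \cite{Ya,FYZ}. It passes to limits in
families of monotone profiles, and the eigenvalue formula requires a separate
analysis of the spreading speed. The proof below needs no regularization, no
compactness in $s$, no subsolution other than $0$, and no spreading theorem.
It does not use convexity or even continuity of $\mu$, and it treats the
critical speed like any other.

Several ideas are borrowed. To force the equation from behind, control the
forced solution by a supersolution, normalize, and let the forcing vanish is
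Weinberger's scheme. The version closest to ours is Yagisita's
\cite[Proposition 2]{Ya}, for translation invariant maps on the line. The use
of ordered integer translates and their suprema comes from Aubry--Mather
theory \cite{Mo,Ba}; it is what lets us work with a single solution. Studying
a wave at the abscissa of convergence of its Laplace transform goes back to
Diekmann and Kaper \cite{DK} (see also \cite{AGT}). We do this with a
truncated exponential weight in the manner of Agmon \cite{Ag}.

Section 2 constructs the fronts, and Section 3 proves the speed formula and
minimality. Section 4 states the three standard facts, (P1)--(P3), on which
the proofs rely. Section 5 concludes.

\section{Construction of Fronts: Positive Nonlinearity}

\begin{theorem}\label{th:exist}
Let $f$ be a positive nonlinearity. There is $c^*>0$ such that a front with
speed $c$ exists if and only if $c\ge c^*$. For each such $c$ the front can be
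taken nonincreasing in $s$.
\end{theorem}

A \emph{barrier with speed $c$} is a function $w\ge0$, of class $C^{2,1}$ on
$\{t\le0\}$, such that
\[
Pw\ge f(w),\qquad w\ge\tfrac12\ \text{ where }\ \ell\le0,\qquad \inf w=0 .
\]
Let $A$ be the set of speeds that admit a barrier. In Section 2.1 we use a
barrier to solve a forced equation. In Section 2.2 we remove the forcing, and
in Section 2.3 we turn the resulting solution into a front. The letter $g$
always denotes an element of $\Z^{N+1}$.

\subsection{Forced Equation: An Ordered Solution}

Fix a nonincreasing Lipschitz function $H$ with $H=\frac12$ on $(-\infty,-1]$
and $H=0$ on $[0,\infty)$. For $0<\eps\le1$ consider
\begin{equation}\label{forced}
Pv=f(v)+\eps\,\bigl(H(\ell)-v\bigr).
\end{equation}

\begin{lemma}\label{lem:forced}
If $c\in A$, then \eqref{forced} has a solution $v:\R^{N+1}\to[0,1]$ that
takes the value $\frac14$ and satisfies
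\begin{equation}\label{order}
v(\cdot+g)\le v\qquad\text{whenever }\ \ell(g)\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
The constants $0$ and $1$ are a subsolution and a supersolution of
\eqref{forced}. By (P1) there is a solution $0\le v_n\le1$ on $\{t\ge-n\}$
that vanishes at $t=-n$. By (P2) a subsequence converges to an entire solution
$v$. A nonnegative supersolution on $\R^{N+1}$, or on $\{t\le0\}$, lies above
each $v_n$ by comparison, and hence above $v$. We use this twice.

If $\ell(g)\ge0$, then $H(\ell(z-g))\ge H(\ell(z))$. Since $b$ is periodic,
$v(\cdot-g)$ is a supersolution. So $v\le v(\cdot-g)$, which is \eqref{order}.

A barrier $w$ satisfies $w\ge H(\ell)$, so it is also a supersolution.
Therefore $\inf v=0$.

Suppose that $v$ omits the value $\frac14$. Then $v<\frac14$ everywhere, so
$Pv\ge\eps/4$ in the half-space $\{\ell<-1\}$. Take a nonzero smooth
$\chi\ge0$ with compact support in this half-space. For $R\ge1$ the function
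$\chi_R=\chi(\cdot/R)$ is supported there too, and
\[
\frac{\eps}{4}\,R^{N+1}\int\chi\ \le\ \int\chi_R\,Pv
=\int v\,(-\partial_t-\Delta+b\cdot\nabla)\chi_R=O(R^N).
\]
This is false for large $R$.
\end{proof}

\subsection{Removal of the Forcing}

\begin{lemma}\label{lem:entire}
If $c$ lies in the closure of $A$, then \eqref{rda} has a solution
$u:\R^{N+1}\to[0,1]$ such that
\begin{itemize}
\item[\rm(a)] $u$ takes the value $\frac14$;
\item[\rm(b)] $u(\cdot+g)\le u$ whenever $\ell(g)>0$;
\item[\rm(c)] the translates $u(\cdot+g)$, $g\in\Z^{N+1}$, are totally
ordered.
\end{itemize}
\end{lemma}

\begin{proof}
Take $c_j\in A$ with $c_j\to c$, and put $\ell_j(z)=k\cdot x-c_jt$. Let $v_j$
be given by Lemma \ref{lem:forced} with speed $c_j$ and $\eps=1/j$. Translate
$v_j$ by an integer vector so that it takes the value $\frac14$ in
$[0,1]^{N+1}$. This preserves \eqref{order} and only shifts the forcing term,
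which is at most $1/j$ in absolute value. By (P2), after passing to a
subsequence, $v_j$ converges in $C^{2,1}_{\rm loc}$ to a solution $u$ of
\eqref{rda} satisfying (a).

If $\ell(g)>0$, then $\ell_j(g)>0$ for large $j$, and (b) follows from
\eqref{order}. For arbitrary $g$, one of the inequalities $\ell_j(g)\ge0$ and
$\ell_j(-g)\ge0$ holds for infinitely many $j$. Hence $u(\cdot+g)\le u$ or
$u\le u(\cdot+g)$, which gives (c).
\end{proof}

\subsection{Recovery of the Profile}

\begin{lemma}\label{lem:profile}
If $u$ is as in Lemma \ref{lem:entire}, then
\begin{equation}\label{hull}
U(s,z)=\sup\bigl\{\,u(z')\ :\ z'\in z+\Z^{N+1},\ \ell(z')\ge s\,\bigr\}
\end{equation}
is a front with speed $c$, nonincreasing in $s$.
\end{lemma}

\begin{proof}
The set in \eqref{hull} is nonempty because $k\ne0$. It is clear from the
formula that $U$ is Borel, periodic in $z$ and nonincreasing in $s$, and that
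\[
u_\xi=\sup\{\,u(\cdot+g):\ \ell(g)\ge\xi\,\},\qquad
u_\xi(\cdot+g)=u_{\xi+\ell(g)} .
\]
By (c), the maximum of finitely many translates of $u$ is one of them. So
$u_\xi$ is an increasing limit of solutions, and it is a classical solution by
(P2).

Again by (P2), the monotone limits $\psi_\pm=\lim_{\xi\to\pm\infty}u_\xi$ are
locally uniform and solve \eqref{rda}. They are periodic, because
$u_\xi(\cdot+g)=u_{\xi+\ell(g)}$. Integrating \eqref{rda} over $\T$ gives
$\int_\T f(\psi_\pm)=0$. Thus each of the continuous functions $\psi_\pm$ is
identically $0$ or identically $1$. By (b),
\[
\psi_+\le u_1\le u\le u_0\le\psi_- ,
\]
so (a) forces $\psi_+=0$ and $\psi_-=1$. Finally,
$U(s,z)=u_{s-\ell(z)}(z)$ and $\ell$ is bounded on $[0,1]^{N+1}$. This gives
\eqref{limits}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exist}]
The function $w=e^{-\ell}$ satisfies $Pw=(c-1+b\cdot k)w$, so it is a barrier
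when $c\ge1+\|b\|_\infty+K$. A barrier with speed $c$ is also a barrier with
any larger speed, since $ct$ is nonincreasing in $c$ when $t\le0$. Thus $A$ is
nonempty, and with any speed it contains all larger ones. By Lemmas
\ref{lem:entire} and \ref{lem:profile}, every $c$ in the closure of $A$ is the
speed of a nonincreasing front.

Conversely, let $U$ be a front with speed $c$. For very negative $\xi$ the
function $u_\xi$ is a barrier, so $c\in A$. To see that $c>0$, take
$\eta\in C_c^\infty(\R)$ with $\eta\ge0$ and $\eta(0)=1$. Put $\Psi=\eta(s/R)$
in \eqref{weak} and substitute $s=R\sigma$ in the term with $\cL^*$:
\[
\int_\cC f(U)\,\eta(s/R)=\int_\cC U(R\sigma,z)
\Bigl[(c+b\cdot k)\,\eta'(\sigma)-\frac{\eta''(\sigma)}{R}\Bigr]\,d\sigma\,dz .
\]
As $R\to\infty$, the right side tends to $\int_\T(c+b\cdot k)=c$, by
\eqref{limits} and \eqref{flow}. Fatou's lemma gives $c\ge\int_\cC f(U)$. This
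integral is positive by Fubini's theorem, since each $u_\xi$ is continuous and
takes values in $(0,1)$ somewhere.

Hence $A$ is closed, is contained in $(0,\infty)$, and is exactly the set of
front speeds. So $A=[c^*,\infty)$ with $c^*>0$.
\end{proof}

\section{Minimal Speed for KPP Nonlinearity}

We now identify $c^*$ when $f$ is KPP. Let $\Phi_\lambda$ and $\Phi^*_\lambda$
be the positive periodic eigenfunctions of \eqref{eig} and of its adjoint,
given by (P3) and normalized to have minimum $1$. Direct computation gives
\begin{align}
P\bigl(e^{-\lambda\ell}\Phi_\lambda\bigr)
&=\bigl(f'(0)+c\lambda-\mu(\lambda)\bigr)\,e^{-\lambda\ell}\Phi_\lambda ,
\label{direct}\\
\cL^*\bigl(e^{\lambda s}\Phi^*_\lambda\bigr)
&=\bigl(\mu(\lambda)-c\lambda-f'(0)\bigr)\,e^{\lambda s}\Phi^*_\lambda .
\label{adjoint}
\end{align}
Also $\mu(0)=f'(0)>0$, with constant eigenfunction.

\subsection{Variational Formula for $c^*$}

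\begin{theorem}\label{th:speed}
Let $f$ be KPP. The speed $c^*$ of Theorem \ref{th:exist} is
\[
c^*=\min_{\lambda>0}\frac{\mu(\lambda)}{\lambda},
\]
and every weak front has speed $c\ge c^*$.
\end{theorem}

\begin{proof}
Given $\lambda>0$, take $c=\mu(\lambda)/\lambda$ and
$w=e^{-\lambda\ell}\Phi_\lambda$. By \eqref{direct}, $Pw=f'(0)w\ge f(w)$, so
$w$ is a barrier. Hence $c^*\le\mu(\lambda)/\lambda$ for all $\lambda>0$.

By Proposition \ref{prop:decay} below, a weak front with speed $c$ yields some
$\lambda>0$ with $\mu(\lambda)/\lambda\le c$. Therefore $c\ge c^*$. Applied to
the front with speed $c^*$, the same proposition gives a $\lambda>0$ with
$\mu(\lambda)/\lambda=c^*$.
\end{proof}

\subsection{Decay Rate and Minimality}

\begin{proposition}\label{prop:decay}
Let $f$ be KPP and let $U$ be a weak front with speed $c$. Then its decay rate
\[
\lambda=\sup\Bigl\{\,\nu\in\R\ :\ \int_{\cC\cap\{s>0\}}U e^{\nu s}<\infty\,\Bigr\}
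\]
satisfies $0<\lambda<\infty$ and $\mu(\lambda)\le c\lambda$.
\end{proposition}

\begin{proof}
Since $U\le1$, we have $\lambda\ge0$. If $0<\nu<\lambda$, we may take
$\Psi=e^{\nu s}$ in \eqref{weak}, and we get
\[
\int_\cC\nu\,(\nu-c-b\cdot k)\,Ue^{\nu s}=-\int_\cC f(U)\,e^{\nu s}\le0 .
\]
As $U$ does not vanish almost everywhere, $\nu\le c+\|b\|_\infty$. Thus
$\lambda<\infty$.

Suppose that $\kappa:=\mu(\lambda)-c\lambda>0$. For $h,\eps\in(0,1]$ put
\[
\Psi=\chi\,\Theta,\qquad \Theta=e^{\lambda s}\Phi^*_\lambda,\qquad
\chi(s)=\frac{1}{e^{-hs}+\eps\,e^{hs}} .
\]
The derivatives of $\Psi$ of order at most $2$ are bounded by a multiple of
$e^{\lambda s-h|s|}$. They are integrable against $U$ by the definition of
$\lambda$, so \eqref{weak} holds for $\Psi$. Since $|\chi'|\le h\chi$ and
$|\chi''|\le h^2\chi$, and since $|D\Theta|/\Theta$ is bounded,
\eqref{adjoint} gives
\begin{align*}
\cL^*\Psi&=\chi\,\cL^*\Theta+2\chi'\,k\cdot D\Theta
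+\bigl(\chi''-(c+b\cdot k)\chi'\bigr)\Theta\\
&\ge\bigl(\kappa-f'(0)-Ch\bigr)\Psi ,
\end{align*}
with $C$ independent of $h$ and $\eps$. Fix $h$ so that $Ch\le\kappa/3$. By
\eqref{limits} there is $s_0$ such that $f(U)\ge(f'(0)-\kappa/3)\,U$ for
$s>s_0$. For $s\le s_0$ we use only $f(U)\ge0$. Then \eqref{weak} yields
\[
\frac{\kappa}{3}\int_{\cC\cap\{s>s_0\}}U\Psi
\ \le\ f'(0)\int_{\cC\cap\{s\le s_0\}}U\Psi .
\]
As $\eps\downarrow0$, the function $\Psi$ increases to
$e^{(\lambda+h)s}\Phi^*_\lambda$, and the right side stays bounded. By
monotone convergence, $Ue^{(\lambda+h)s}$ is integrable on $\{s>s_0\}$. This
contradicts the definition of $\lambda$.

Hence $\mu(\lambda)\le c\lambda$. Since $\mu(0)>0$, it follows that
$\lambda\ne0$.
\end{proof}

\section{Appendix: Standard Parabolic Facts}

The following facts were used above. In (P1) and (P2), the functions $F(z,v)$
and $F_n(z,v)$ are Lipschitz on $\R^{N+1}\times\R$ and bounded on
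$\R^{N+1}\times[0,1]$.

\medskip\noindent
\textbf{(P1) Comparison and the Cauchy problem} \cite{Fr,Li}.
Let $v$ and $w$ be continuous on $\R^N\times[t_0,t_1]$ and $C^{2,1}$ for
$t>t_0$, with $v$ bounded above and $w$ bounded below. If $Pv\le F(z,v)$,
$Pw\ge F(z,w)$, and $v\le w$ at $t=t_0$, then $v\le w$ throughout. If
$F(z,0)\ge0\ge F(z,1)$, then $Pv=F(z,v)$ with $v(\cdot,t_0)=0$ has a classical
solution on $\{t\ge t_0\}$ with values in $[0,1]$.

\medskip\noindent
\textbf{(P2) Compactness} (interior $L^p$ and Schauder estimates \cite{Li}).
Suppose the $F_n$ have a common bound and a common Lipschitz constant. Let
$0\le v_n\le1$ be classical solutions of $Pv_n=F_n(z,v_n)$ on $\R^{N+1}$, or
on $\{t>-n\}$. Then a subsequence converges in $C^{2,1}_{\rm loc}(\R^{N+1})$.

\medskip\noindent
\textbf{(P3) Principal eigenfunctions} (the Krein--Rutman theorem; see
\cite{He,Na2}).
For smooth periodic $q$ and $a$, the operator
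$\Delta+q\cdot\nabla+a-\partial_t$ has exactly one real eigenvalue with a
smooth positive periodic eigenfunction. Reversing time shows that the same is
true of its adjoint. Integrating one eigenvalue equation against the other
eigenfunction over $\T$ shows that the two eigenvalues agree.

\section{Conclusions}

A barrier produces one entire solution with ordered translates, and formula
\eqref{hull} turns that solution into a front. For a KPP nonlinearity the
exponential solutions of the linearized equation are barriers, while the decay
rate of any front satisfies $\mu(\lambda)\le c\lambda$. These two observations
give existence, minimality and the variational formula. The spreading theorems
for the Cauchy problem, through which minimality is reached in \cite{NRX}, are
of independent interest; they are neither used nor reproved here.

\end{document}
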